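\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\env}{\mathfrak{e}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A uniform quenched CLT for the one-periodic Aztec diamond in arbitrary environment}
\author{Claude}
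\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Central Limit Theorem for the height function of the one-periodic Aztec diamond that holds uniformly over all positive edge weights. The centered height function is close in law to a pullback of the Gaussian Free Field, determined by the weights, in the Sobolev space $H^{-s}$ for every $s>0$. For random weights, a quenched CLT follows as soon as their empirical measures converge, and in particular for every stationary ergodic environment. This removes the CLT and support assumptions from a theorem of Zografos, and upgrades its conclusion from polynomial observables to convergence of the field. The main new estimate is a variance bound for all Fourier modes with an absolute constant, which we derive from Ahlfors' theory of covering surfaces. We also determine the fluctuations of the quenched moments around their limits.
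\end{abstract}

\section{Introduction}

\subsection{Overview}

Domino tilings of the Aztec diamond \cite{EKLP} are a basic example of a random surface with Gaussian Free Field (GFF) fluctuations. For uniform weights we refer to \cite{CJY}, \cite{BG}, \cite{BK}. Convergence to the GFF is also known for periodic layered weights on more general graphs \cite{BL}, \cite{LV} and, with an additional discrete component, for doubly periodic weights \cite{BN}. For related results on non-colliding paths and lozenge tilings, see \cite{BF}, \cite{Pe}, \cite{Du}, \cite{Hu}.

Random one-periodic weights were introduced by Bufetov, Petrov and Zografos \cite{BPZ}, who proved annealed limit theorems. Other kinds of disorder are treated in \cite{MT} and \cite{DVP}. The work closest to ours is that of Zografos \cite{Z}. Its main theorem says that, for almost every environment, polynomial observables of the height function are asymptotically Gaussian with a covariance of GFF type. It assumes that one of the two families of weights stays in a compact subset of $(0,\infty)$, and that the power sums of the parameters satisfy a CLT, with convergence of all moments, at one of two prescribed scales.

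In this paper we show that the Gaussian approximation requires no assumption on the weights. They may spread over arbitrarily many orders of magnitude, and their empirical measures need not converge. The approximation holds for the height function as a random distribution on the whole diamond, in every Sobolev space of negative order. In addition, we address a question left open in \cite[Section 1.3]{Z}, about the fluctuations of the quenched moments.

We start from known tools. Contour integrals for moments come from the first Macdonald difference operator, as in \cite{BC}, \cite{Agg}, and cumulants are sums over connected graphs, as in \cite{BoG}, \cite{Ahn}. The GFF is identified by counting real roots and deforming contours, following \cite{BF}, \cite{Pe}, \cite{BG}. Deducing Sobolev convergence from variances of Fourier modes is standard for random matrices (see e.g. \cite{HKO}). What is new are two estimates that are uniform in the weights: a bound on cumulants (Proposition \ref{prop:cum}) and a bound on variances at all frequencies down to the lattice scale (Theorem \ref{thm:var}). For the second one, we write the variance exactly as the Green energy of a measure on a level curve of a rational function. The shape of this curve depends on the weights in an uncontrolled way. We control only the length of its image, and Ahlfors' theory \cite{Ahl} shows that this is enough.

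\subsection{The model}

The edges of the Aztec diamond graph of size $M$ form $M$ layers, with four types of edges in each layer. In the one-periodic model the four types in layer $i$ have weights $x_i,w_i,u_i,v_i>0$ (see \cite[Figure 1]{Z}), and the probability of a dimer covering is proportional to the product of the weights of its edges. Only the ratios $x_i/v_i$ and $w_i/u_i$ matter, so we set $u_i=v_i=1$.

The vectors $x,w\in(0,\infty)^M$ may depend on $M$ in any way. Expectations, variances and cumulants are always quenched, that is, computed for fixed $x,w$. The height function is denoted by $H_M(\gamma,u)$, where $\gamma\in[0,1]$ is the rescaled level and $u\in[0,1]$ is the rescaled position. Its values are not rescaled.

\subsection{Main results}

We describe the results informally here, and indicate where the exact statements are found.

\begin{theorem}[Informal version of the quenched CLT; Theorem \ref{thm:main} and Corollary \ref{cor:random}]\label{thm:A}
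Every choice of positive weights determines a region $\cL\subset(0,1)^2$ and an explicit homeomorphism $\Omega$ from $\cL$ onto the upper half-plane. For each $s>0$, the Wasserstein distance in $H^{-s}$ between
\[ H_M-\E H_M\qquad\text{and}\qquad \pi^{-1/2}\,\mathrm{GFF}\circ\Omega \]
tends to zero as $M\to\infty$, uniformly over all weights. If the weights are random and their empirical measures converge almost surely, then almost surely the height function has a limit shape, and its fluctuations converge in $H^{-s}$ to a pullback of the GFF.
\end{theorem}

The last assertion applies to all stationary ergodic weights, with no moment or mixing condition, and it contains the quenched CLT of \cite{Z} (Examples \ref{ex:erg} and \ref{ex:Z}). The range $s>0$ is optimal. The key estimate is the following one.

\begin{theorem}[Informal version of Theorem \ref{thm:var}]
For all weights, the variance of the height function, averaged along any one level, is at most $C\log M$, where $C$ is an absolute constant.
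\end{theorem}

In this averaged sense, no one-periodic environment makes the surface rougher than logarithmic. We do not prove a bound at each individual face, nor a rate of convergence in Theorem \ref{thm:A}. For polynomial observables we do have precise error terms, and they reveal the randomness of the environment.

\begin{theorem}[Informal version of Theorem \ref{thm:second}]
Let the $x_i$ stay in a compact subset of $(0,\infty)$, and let the empirical measures of the weights have fluctuations of size $1/b_M$, with any limit law, where $1\ll b_M\ll M^2$. Then the deviations of the even quenched moments from the GFF moments, multiplied by $b_M$, converge in law to an explicit linear functional of that limit.
\end{theorem}

Section \ref{S2} fixes notation and constructs the Gaussian field attached to an environment. Section \ref{S3} contains the cumulant bounds and the Law of Large Numbers. In Section \ref{S4} we compute the covariance and prove the variance bound. The quenched CLT is proved in Section \ref{S5}. Section \ref{S6} treats the quenched moments and the annealed fluctuations.

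\section{Preliminaries}\label{S2}

We write $\dot X=X-\E X$ and $\Var X=\E|\dot X|^2$. Covariances and cumulants of complex variables are multilinear. The upper half-plane is $\HH$, and $\langle g,\varphi\rangle=\int_0^1g\varphi\,du$.

\subsection{Dimer coverings and signatures}

A signature of length $N$ is a tuple of integers $\lambda_1\ge\dots\ge\lambda_N$, and $|\lambda|=\sum\lambda_i$. We write $\lambda\prec\theta$ if $\theta$ is longer than $\lambda$ by one and $\theta_i\ge\lambda_i\ge\theta_{i+1}$. We write $\theta\succ_v\lambda$ if the lengths agree and $\theta_i-\lambda_i\in\{0,1\}$. We use two classical facts, both recalled in \cite[Section 2]{Z}. First, dimer coverings correspond bijectively to sequences
\[ \emptyset=\lambda^{(0)}\prec\theta^{(1)}\succ_v\lambda^{(1)}\prec\dots\prec\theta^{(M)}\succ_v\lambda^{(M)}=(0,\dots,0), \]
and such a sequence has probability $\mathsf W_M/\prod_{i\le j\le M}(1+x_iw_j)$, where
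\[ \mathsf W_N=\prod_{i=1}^N w_i^{|\theta^{(i)}|-|\lambda^{(i)}|}\,x_i^{|\theta^{(i)}|-|\lambda^{(i-1)}|}. \]
Second, summing over the signatures that precede $\lambda^{(N)}=\lambda$ gives
\begin{equation}\label{eq:sum}
\sum \mathsf W_N=s_\lambda(x_1,\dots,x_N)\prod_{i\le j\le N}(1+x_iw_j),\qquad
s_\lambda=\frac{\det(x_i^{\lambda_j+N-j})}{\prod_{i<j}(x_i-x_j)} .
\end{equation}

The particles of level $N$ are the distinct half-integers $\ell^N_i=\lambda^{(N)}_i+N-i+\frac12\in(0,M)$. The height function and the linear statistics are
\[ H_M(\gamma,u)=\#\{i:\ell_i^{\lfloor\gamma M\rfloor}\le Mu\},\qquad S_N(f)=\sum_{i=1}^Nf(\ell^N_i/M). \]
Integration by parts gives
\begin{equation}\label{eq:parts}
\langle\dot H_M(\gamma,\cdot),f'\rangle=-\dot S_{\lfloor\gamma M\rfloor}(f).
\end{equation}
Let $\mathcal E$ be the span of the functions $u^ke^{tu}$, with $k\in\mathbb Z_{\ge0}$ and $t\in\mathbb C$.

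\subsection{Environments and the Gaussian Free Field}

\begin{definition}
An \emph{environment} is a pair $\env=(\mu,\nu)$ of probability measures, on $[0,1]\times(0,\infty)$ and $[0,1]\times[0,\infty]$ respectively, whose first marginals are Lebesgue measure. Convergence of environments means weak convergence on these spaces. The \emph{empirical environment} $\env(x,w)$ consists of the laws of $(U,x_{\lceil MU\rceil})$ and $(U,w_{\lceil MU\rceil})$, where $U$ is uniform on $(0,1]$.
\end{definition}

Every environment is a limit of empirical ones as $M\to\infty$. Indeed, sample $x_i$ and $w_i$ independently from $\mu$ and $\nu$ conditioned on the first coordinate lying in $(\frac{i-1}M,\frac iM]$, and truncate $w_i$ to $[1/M,M]$. Almost sure convergence follows from Hoeffding's inequality.

For $\gamma\in[0,1]$ and $z\notin\R$, put
\[ F_\gamma(z)=\int\frac{z}{z-x}\,\mu([0,\gamma]\times dx)+\int\frac{wz}{1+wz}\,\nu((\gamma,1]\times dw)=\int\frac{z}{z-p}\,m_\gamma(dp). \]
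Here the probability measure $m_\gamma$ is obtained by setting $p=x$ in the first integral and $p=-1/w\in[-\infty,0]$ in the second. We have
\begin{equation}\label{eq:ImF}
\Im F_\gamma(z)=-\Im z\int\frac{p}{|z-p|^2}\,m_\gamma(dp).
\end{equation}
Convergence of environments implies locally uniform convergence of each $F_\gamma$. For an empirical environment we call the $2M$ points $x_i$ and $-1/w_j$ the \emph{nodes}. In this case $F_\gamma$ is rational, and
\begin{equation}\label{eq:P}
F_{N/M}(z)=\frac{zP_N'(z)}{MP_N(z)},\qquad P_N(z)=\prod_{i\le N}(z-x_i)\prod_{j>N}(1+w_jz).
\end{equation}

\begin{lemma}\label{lem:omega}
For $0<\gamma<1$ and $u\in\R$, the equation $F_\gamma(z)=u$ has at most one root $z=\Omega(\gamma,u)$ in $\HH$. The set $\cL$ of pairs $(\gamma,u)$ for which the root exists is an open subset of $(0,1)^2$. If $\nu$ is carried by $\{w=0\}\cup\{w=\infty\}$, then $\cL$ is empty. Otherwise $\Omega:\cL\to\HH$ is a homeomorphism.
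\end{lemma}

\begin{proof}
Suppose first that the environment is empirical and $m_\gamma$ has $n$ atoms, so that $F_\gamma$ has degree $n$. Between two consecutive atoms of the same sign, $F_\gamma$ takes all real values. This gives $n-2$ real roots and leaves room for at most one root in $\HH$. If $u<0$, there are two more real roots, between $0$ and the nearest atom on each side. If $u>1$, there are two more beyond the extreme atoms.

For a general environment $F_\gamma$ is not constant, since $F_\gamma(\ii\infty)-F_\gamma(\ii0)\ge\gamma$. So these conclusions persist by Hurwitz's theorem. The values $u=0,1$ are excluded because $F_\gamma$ is an open map. Hurwitz's theorem also shows that $\cL$ is open and that $\Omega$ is continuous.

For fixed $z\in\HH$, the function (\ref{eq:ImF}) is continuous and strictly decreasing in $\gamma$, and negative at $\gamma=1$. At $\gamma=0$ it vanishes in the degenerate case and is positive otherwise. In the latter case it has a unique zero $\gamma(z)\in(0,1)$, which is continuous in $z$. The map $z\mapsto(\gamma(z),F_{\gamma(z)}(z))$ is the inverse of $\Omega$.
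\end{proof}

The GFF on $\HH$ with zero boundary values has covariance
\[ \cG(z,z')=-\frac1{2\pi}\log\left|\frac{z-z'}{z-\overline{z'}}\right|=-\frac1{2\pi}\log\tanh\frac{d(z,z')}2, \]
where $d$ is the hyperbolic distance. Let $\HH\cup\{\star\}$ be the one-point compactification of $\HH$. We set $\Omega=\star$ on $[0,1]^2\setminus\cL$, and $\cG=0$ if one of its arguments is $\star$.

\begin{definition}
The field $\fh_\env=\pi^{-1/2}\,\mathrm{GFF}\circ\Omega$ is the centered Gaussian field for which the covariance of $\langle\fh_\env(\gamma,\cdot),\varphi\rangle$ and $\langle\fh_\env(\gamma',\cdot),\psi\rangle$, for bounded $\varphi,\psi$, is
\[ \cC^\env_{\gamma,\gamma'}(\varphi,\psi)=\frac1\pi\int_0^1\!\!\int_0^1\cG(\Omega(\gamma,u),\Omega(\gamma',v))\,\varphi(u)\psi(v)\,du\,dv . \]
\end{definition}

\begin{lemma}\label{lem:cont}
This integral converges absolutely. If $\env_n\to\env$, then $\cC^{\env_n}_{\gamma,\gamma'}(\varphi,\psi)\to\cC^\env_{\gamma,\gamma'}(\varphi,\psi)$.
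\end{lemma}

\begin{proof}
We may assume $0<\gamma,\gamma'<1$. For $z=re^{\ii\theta}\in\HH$, let
\[ I^\pm(z)=\int_{\pm p>0}\frac{|p|\Im z}{|z-p|^2}\,m_{\gamma'}(dp),\qquad\eta=\min(I^+,I^-). \]
For $p>0$ we have $|z-p|\ge(r+p)\sin\frac\theta2$, and there is a symmetric bound for $p<0$. Hence
\[ I^+\le2\cot\tfrac\theta2\int_{p>0}\frac{rp}{(r+p)^2}\,m_{\gamma'}(dp)\le\tfrac12\cot\tfrac\theta2,\qquad I^-\le\tfrac12\tan\tfrac\theta2 . \]
Thus $\eta\le\frac12$. Moreover $\sup_n\eta_n(z)\to0$ as $z\to\star$. This is clear when $\theta$ approaches $0$ or $\pi$. When $r$ approaches $0$ or $\infty$, it follows from $\eta^2\le I^+I^-$ and the tightness of the measures $\mu_n$.

Let $z=\Omega(\gamma',v)$ and $z'=\Omega(\gamma',v')$ lie in $\HH$. By (\ref{eq:ImF}), $I^+=I^-$ at both points. The Cauchy--Schwarz inequality gives
\[ |v-v'|\le\int\frac{|p|\,|z-z'|\,m_{\gamma'}(dp)}{|z-p||z'-p|}\le\frac{2|z-z'|\sqrt{\eta(z)\eta(z')}}{\sqrt{\Im z\Im z'}}=4\sinh\frac{d(z,z')}2\sqrt{\eta(z)\eta(z')}. \]
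For $z_0\in\HH$ and $q>0$, the set $B(z_0,q)=\{\cG(z_0,\cdot)>q\}$ is a hyperbolic disc whose radius $\rho$ satisfies $\sinh\rho=1/\sinh(2\pi q)$. Therefore
\begin{equation}\label{eq:tail}
\operatorname{Leb}\{v\in[0,1]:\cG(z_0,\Omega(\gamma',v))>q\}\le\min\Big(1,\frac{4\sup_{B(z_0,q)}\eta}{\sinh2\pi q}\Big).
\end{equation}
This proves absolute convergence. It also shows that the integrands in
\[ V_n(z)=\int_0^1\cG(z,\Omega_n(\gamma',v))\psi(v)\,dv \]
are uniformly integrable in $n$ and $z$, and that the $V_n$ are uniformly bounded.

By Hurwitz's theorem, $\Omega_n\to\Omega$ pointwise in $\HH\cup\{\star\}$. If $z_n\to z\in\HH$, the integrand of $V_n(z_n)$ converges for all $v$ but at most one, so $V_n(z_n)\to V(z)$. If $z_n\to\star$, the discs $B(z_n,q)$ leave every compact set, so $V_n(z_n)\to0=V(\star)$ by (\ref{eq:tail}). Now take $z_n=\Omega_n(\gamma,u)$ and apply bounded convergence in $u$.
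\end{proof}

\section{Cumulants and the Law of Large Numbers}\label{S3}

\subsection{Difference operators}

Fix $r\ge1$, and let $R$ be the maximum of $|\log|p||$ over the nodes. For $a=1,\dots,r$, let $K_a$ be the positively oriented boundary of the rectangle
\[ |\Re\zeta|\le R+a,\qquad|\Im\zeta|\le\frac\pi4+\frac{\pi a}{2r}. \]
Modulo $2\pi\ii$, these contours are at distance at least $1/r$ from each other, and at least $\pi/4$ from the logarithms of the nodes.

\begin{lemma}\label{lem:moments}
Let $0\le N_1\le\dots\le N_r\le M$, and let $\epsilon_a\in\mathbb C$ satisfy $0<|\epsilon_a|\le\frac1{10r}$. Put $\sigma_a=2\sinh(\epsilon_a/2)$ and
\[ G_a(z)=\frac{P_{N_a}(e^{\epsilon_a/2}z)}{P_{N_a}(e^{-\epsilon_a/2}z)},\qquad k_{ab}=\frac1{2\cosh(\zeta_a-\zeta_b)-2\cosh\frac{\epsilon_a+\epsilon_b}2}. \]
Then
\begin{equation}\label{eq:moments}
\E\prod_{a=1}^r\sum_ie^{\epsilon_a\ell_i^{N_a}}=\oint_{K_1}\!\!\cdots\oint_{K_r}\prod_{a<b}(1+\sigma_a\sigma_bk_{ab})\prod_{a=1}^r\frac{G_a(e^{\zeta_a})\,d\zeta_a}{2\pi\ii\,\sigma_a}.
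\end{equation}
The same formula holds for each subset of the indices, with the same contours.
\end{lemma}

\begin{proof}
Let $\tau=e^{\epsilon/2}$, let $T_i$ replace $x_i$ by $\tau^2x_i$, and set
\[ \mathcal D=\tau\sum_{i\le N}\ \prod_{j\le N,\,j\ne i}\frac{\tau^2x_i-x_j}{x_i-x_j}\,T_i . \]
The determinantal formula gives $\mathcal Ds_\lambda=\sum_ie^{\epsilon(\lambda_i+N-i+1/2)}s_\lambda$. Let $Z_N=\prod_{i\le N<j}(1+x_iw_j)$, and let $\Phi$ be a function of $\lambda^{(N)},\dots,\lambda^{(M)}$. By (\ref{eq:sum}), $Z_N\E[\Phi\mathbf 1_{\lambda^{(N)}=\lambda}]$ equals $s_\lambda(x_1,\dots,x_N)$ times a factor independent of $x_1,\dots,x_N$. Hence
\begin{equation}\label{eq:step}
\E\Big[\Phi\sum_ie^{\epsilon\ell_i^N}\Big]=Z_N^{-1}\mathcal D\big[Z_N\E\Phi\big].
\end{equation}
For rational $g$, the residue theorem gives
\begin{equation}\label{eq:res}
\frac{\mathcal D\prod_ig(x_i)}{\prod_ig(x_i)}=\frac1{\tau-\tau^{-1}}\oint\frac{g(\tau z)}{g(\tau^{-1}z)}\prod_{j\le N}\frac{\tau z-x_j}{\tau^{-1}z-x_j}\,\frac{dz}{2\pi\ii z},
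\end{equation}
if the contour encloses the points $\tau x_j$, but neither $0$ nor a pole of the first factor.

Apply (\ref{eq:step}) for $a=r,r-1,\dots,1$, and write $z_b=e^{\zeta_b}$, $\tau_b=e^{\epsilon_b/2}$. The formula already obtained for the indices $b>a$ remains valid when one $x_i$ is multiplied by $\tau_a^2$. Indeed, both sides are analytic in $x_i$ and no pole crosses a contour. So we may apply (\ref{eq:res}) under the integral, with
\[ g(x)=\prod_{j>N_a}(1+w_jx)\prod_{b>a}\frac{\tau_bz_b-x}{\tau_b^{-1}z_b-x} \]
and the contour $\exp K_a$. This produces $G_a(z_a)$ and, for each $b>a$, the factor
\[ \frac{(\tau_bz_b-\tau_az_a)(\tau_b^{-1}z_b-\tau_a^{-1}z_a)}{(\tau_b^{-1}z_b-\tau_az_a)(\tau_bz_b-\tau_a^{-1}z_a)}=1+\sigma_a\sigma_bk_{ab}.\qedhere \]
\end{proof}

\subsection{Uniform bounds on cumulants}

We use the bilinear form
\[ \cB(g_1,g_2)=\frac1{(2\pi\ii)^2}\oint\!\oint\frac{g_1(z)g_2(z')}{(z-z')^2}\,dz'\,dz, \]
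where the $z'$-contour surrounds the $z$-contour. Unless specified otherwise, the contours are $\exp K_1$ and $\exp K_2$.

\begin{proposition}\label{prop:cum}
Let $r\ge2$ and $f_1,\dots,f_r\in\mathcal E$. There is a constant $C$, depending only on these functions, such that the following hold for all $M$ and all weights, with $F_\gamma$ computed from $\env(x,w)$.
\begin{enumerate}
\item The joint cumulant of $S_{N_1}(f_1),\dots,S_{N_r}(f_r)$ is at most $CM^{2-r}$ in modulus.
\item For $N_1\le N_2$,
\[ \big|\Cov(S_{N_1}(f_1),S_{N_2}(f_2))-\cB(f_1\circ F_{N_1/M},f_2\circ F_{N_2/M})\big|\le CM^{-2}. \]
\item The function $\cB(f_1\circ F_{\gamma_1},f_2\circ F_{\gamma_2})$ is $C$-Lipschitz in $(\gamma_1,\gamma_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By multilinearity and Cauchy's formula in $t_a$, it suffices to treat $f_a(u)=e^{t_au}$, uniformly in $0<|t_a|\le T$. The difficulty is that the contours can be arbitrarily long.

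\emph{Step 1: estimates on the contours.} Let $\zeta,\zeta'$ be within distance $1/4$ of $\bigcup K_a$, with real parts $\xi,\xi'$. For a node $p$ and $\alpha=\log|p|$,
\[ \Big|\frac{e^\zeta}{e^\zeta-p}-\mathbf 1_{\xi>\alpha}\Big|\le Ce^{-|\xi-\alpha|},\quad\text{so}\quad\Big|\frac{e^\zeta}{e^\zeta-p}-\frac{e^{\zeta'}}{e^{\zeta'}-p}\Big|\le Ce^{-|\xi-\alpha|/2}e^{|\xi-\xi'|/2}. \]
For the second bound, note that $|\xi-\alpha|\le|\xi-\xi'|$ if the two indicators differ. Put $\omega(\xi)=M^{-1}\sum_pe^{-|\xi-\log|p||/2}$, where the sum is over the $2M$ nodes. Then $\omega\le2$ and $\int_\R\omega=8$, so $\oint_{K_a}\omega(\Re\zeta)|d\zeta|\le C$.

Let $\|g\|$ be the supremum of $|g(e^\zeta)|$ on $\bigcup K_a$. Let $[g]$ be the least constant such that
\[ |g(e^\zeta)-g(e^{\zeta'})|\le[g]\,\omega(\xi)e^{|\xi-\xi'|/2}\qquad\text{for all }\zeta,\zeta'\in\textstyle\bigcup K_a . \]
For $|t|\le T$, the bounds above give
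\begin{equation}\label{eq:Fbounds}
\|e^{tF_\gamma}\|+[e^{tF_\gamma}]\le C,\qquad\|e^{tF_\gamma}-e^{tF_{\gamma'}}\|\le C|\gamma-\gamma'|.
\end{equation}
In logarithmic variables the kernel of $\cB$ is $k_0=(2\cosh(\zeta_1-\zeta_2)-2)^{-1}=O(e^{-|\xi_1-\xi_2|})$. Its integral in either variable is zero. So we may replace $g_2(z')$ by $g_2(z')-g_2(z)$, or $g_1(z)$ by $g_1(z)-g_1(z')$. This gives
\begin{equation}\label{eq:Bbound}
|\cB(g_1,g_2)|\le C\min\big(\|g_1\|[g_2],\,[g_1]\|g_2\|\big).
\end{equation}
Claim 3 follows from (\ref{eq:Fbounds}) and (\ref{eq:Bbound}). Claims 1 and 2 are now trivial for $M<10rT$, so assume $M\ge10rT$ and set $\epsilon_a=t_a/M$. By (\ref{eq:P}),
\begin{equation}\label{eq:G}
G_a(e^\zeta)=\exp\Big(t_a\int_{-1/2}^{1/2}F_{N_a/M}(e^{\zeta+\theta t_a/M})\,d\theta\Big).
\end{equation}
Together with Taylor's formula and Cauchy's estimates, this yields
\begin{equation}\label{eq:Gbounds}
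\|G_a\|+[G_a]\le C,\qquad\|G_a-e^{t_aF_{N_a/M}}\|\le CM^{-2}.
\end{equation}

\emph{Step 2: connected graphs.} Expand the product over $a<b$ in (\ref{eq:moments}) as a sum over graphs on $\{1,\dots,r\}$. Each integral factorizes over connected components. By the moment--cumulant relation, the joint cumulant is the sum over connected graphs of
\begin{equation}\label{eq:graph}
\prod_a\sigma_a^{\deg a-1}\oint\!\cdots\!\oint\prod_{\text{edges }ab}k_{ab}\ \prod_aG_a(e^{\zeta_a})\frac{d\zeta_a}{2\pi\ii}.
\end{equation}
There are at least $r-1$ edges, so the prefactor is $O(M^{2-r})$.

The product of the $k_{ar}$ over the edges at $r$ is a rational function of $e^{\zeta_r}$. It vanishes at $0$ and $\infty$, and all its poles are inside $\exp K_r$. Hence its integral over $K_r$ is zero, and we may replace $G_r(e^{\zeta_r})$ by $G_r(e^{\zeta_r})-G_r(e^{\zeta_1})$. Since $|k_{ab}|\le Ce^{-|\xi_a-\xi_b|}$, for any spanning tree $\mathcal T$ the new integrand is at most
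\[ C\omega(\xi_1)e^{|\xi_1-\xi_r|/2}\prod_{ab\in\mathcal T}e^{-|\xi_a-\xi_b|}\le C\omega(\xi_1)\prod_{ab\in\mathcal T}e^{-|\xi_a-\xi_b|/2}. \]
Integrating from the leaves to the root $1$ gives a constant independent of $R$. This proves claim 1.

For $r=2$ the prefactor in (\ref{eq:graph}) is $1$, and $k_{12}=k_0(1+O(M^{-2}))$. Replacing $k_{12}$ by $k_0$ after the subtraction, we see that the covariance is $\cB(G_1,G_2)+O(M^{-2})$. With $g_a=e^{t_aF_{N_a/M}}$, we have
\[ \cB(G_1,G_2)-\cB(g_1,g_2)=\cB(G_1-g_1,G_2)+\cB(g_1,G_2-g_2)=O(M^{-2}) \]
by (\ref{eq:Fbounds}), (\ref{eq:Bbound}) and (\ref{eq:Gbounds}). This is claim 2.
\end{proof}

\subsection{The limit shape}

\begin{theorem}\label{thm:LLN}
Assume that $\env(x,w)\to\env$ as $M\to\infty$, and fix $\gamma\in[0,1]$. Then $M^{-1}H_M(\gamma,\cdot)$ converges uniformly, in probability, to the distribution function $\mathsf h(\gamma,\cdot)$ of the measure on $[0,1]$ determined by
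\[ \int e^{tu}\,\mathsf h(\gamma,du)=\frac{e^{tF_\gamma(\ii\infty)}-e^{tF_\gamma(\ii0)}}{2t}-\frac1{\pi t}\int_0^\infty\Im e^{tF_\gamma(\ii y)}\,\frac{dy}y,\qquad t\in\R\setminus\{0\}. \]
\end{theorem}

\begin{proof}
Let $N=\lfloor\gamma M\rfloor$. Lemma \ref{lem:moments} with $r=1$ and $\epsilon=t/M$ gives
\begin{equation}\label{eq:mean}
\E S_N(e^{tu})=\frac1{2\sinh(t/2M)}\oint G(e^\zeta)\frac{d\zeta}{2\pi\ii}.
\end{equation}
Take as contour a very long rectangle with horizontal sides on $\Im\zeta=\pm\pi/2$. Together these sides contribute $-\pi^{-1}\int\Im G(\ii e^\xi)\,d\xi$ to the integral. Factor $G=G^+G^-$ according to the signs of the nodes. As in (\ref{eq:G}), on these sides we have $|G^\pm|\le C$ and $|\Im G^\pm|\le CM^{-1}\sum_{\pm p>0}e^{-|\xi-\log|p||}$. In particular $\int|\Im G^\pm|\,d\xi\le C$.

Let $c=G^+(\infty)=e^{tN/M}$. By tightness of the empirical measures of the $x_i$, both $\sup_{\xi\ge A}|G^+-c|$ and $\int_A^\infty|\Im G^+|\,d\xi$ tend to zero as $A\to\infty$, uniformly in $M$. So on the part of the contour where $\Re\zeta\ge A$ we may replace $G$ by $cG^-$, with a uniformly small error. By Cauchy's theorem, this part may then be replaced by the vertical segment at $\Re\zeta=A$. The part where $\Re\zeta\le-A$ is treated in the same way, with $c=1$.

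Letting $M\to\infty$ and then $A\to\infty$, we find that $M^{-1}\E S_N(e^{tu})$ tends to the stated expression. The variance of $S_N(e^{tu})$ is bounded by Proposition \ref{prop:cum}. Hence the measures $M^{-1}H_M(\gamma,du)$ converge weakly in probability. The convergence of their distribution functions is uniform because $|H_M(\gamma,u)-H_M(\gamma,v)|\le M|u-v|+1$.
\end{proof}

\section{The covariance and the variance bound}\label{S4}

\subsection{Computation of the covariance}

Let $Q$ be a non-constant rational function that maps $\hat\R=\R\cup\{\infty\}$ into a circle $\Lambda$ of the Riemann sphere. Let $\Delta$ be one of the two discs bounded by $\Lambda$. We denote by $D(Q,\Delta)$ the interior of the closure of the union of $\HH\cap Q^{-1}(\Delta)$ and its mirror image in $\R$.

The set $Q^{-1}(\Lambda)$ is a finite graph with analytic edges, and each edge separates preimages of the two discs. Hence $\partial D(Q,\Delta)$ is the closure of the union of the non-real edges. By the reflection principle, $Q(\bar z)=Q(z)$ on this boundary.

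\begin{lemma}\label{lem:green}
Let $D_1\subset D_2$ be two sets of this kind. Let $g_j$ be holomorphic on the sphere outside a finite set $A_j^+\cup A_j^-$, where $A_j^+\subset D_j$ and $A_j^-$ is disjoint from the closure of $D_j$. Assume that $g_j(\bar z)=g_j(z)$ on $\partial D_j$, and that both contours of $\cB$ enclose $A_1^+\cup A_2^+$ and no point of $A_1^-\cup A_2^-$. Then
\[ \cB(g_1,g_2)=\frac1\pi\int_{\Gamma_1}\int_{\Gamma_2}\cG(z,z')\,dg_2(z')\,dg_1(z), \]
where $\Gamma_j=\HH\cap\partial D_j$ has the boundary orientation.
\end{lemma}

\begin{proof}
Write $g_2=g^++g^-$, with $g^\pm$ holomorphic on the sphere outside $A_2^\pm$. The $z'$-integral in $\cB$ equals $2\pi\ii(g^-)'(z)$. So $\cB$ is the sum of the residues of $g_1\,dg^-$ at $A_1^+$, that is,
\[ \cB(g_1,g_2)=\frac1{2\pi\ii}\int_{\partial D_1}g_1\,dg^-=-\frac1{2\pi\ii}\int_{\partial D_1}g^-\,dg_1 . \]
This expression and the claimed one are invariant under M\"obius automorphisms of $\HH$. We may therefore assume that $\infty\notin\partial D_1\cup\partial D_2$.

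Consider the continuous function $U(z)=\int_{\partial D_2}\log|z-z'|^2\,dg_2(z')$ on the sphere. Conjugation reverses the orientation of $\partial D_2$ and preserves $g_2$ there. Thus $U(\bar z)=-U(z)$, and $U(z)=-4\pi\int_{\Gamma_2}\cG(z,z')\,dg_2(z')$ for $z\in\HH$. For $z\in D_2$, Cauchy's formula gives
\[ \partial_zU=\int_{\partial D_2}\frac{dg_2(z')}{z-z'}=-2\pi\ii\,(g^-)'(z), \]
and by antisymmetry $\partial_{\bar z}U=2\pi\ii\,(g^-)'(\bar z)$. Hence $U(z)+2\pi\ii(g^-(z)-g^-(\bar z))$ is constant on the closure of each component of $D_1$. The integral of $dg_1$ over the boundary of a component is zero. Using the symmetry of $\partial D_1$, we conclude that
\[ -8\pi\int_{\Gamma_1}\int_{\Gamma_2}\cG\,dg_2\,dg_1=\int_{\partial D_1}U\,dg_1=-4\pi\ii\int_{\partial D_1}g^-\,dg_1=-8\pi^2\cB(g_1,g_2).\qedhere \]
\end{proof}

\begin{proposition}\label{prop:cov}
Let $f_1,f_2\in\mathcal E$ and $\env=\env(x,w)$. For $\gamma_1\le\gamma_2$,
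\begin{equation}\label{eq:BC}
\cB(f_1\circ F_{\gamma_1},f_2\circ F_{\gamma_2})=\cC^\env_{\gamma_1,\gamma_2}(f_1',f_2').
\end{equation}
Moreover, with $C$ depending only on $f_1,f_2$, the right-hand side is $C$-Lipschitz on $[0,1]^2$, and for all $\gamma_1,\gamma_2\in[0,1]$,
\begin{equation}\label{eq:cov}
\big|\Cov(S_{\lfloor\gamma_1M\rfloor}(f_1),S_{\lfloor\gamma_2M\rfloor}(f_2))-\cC^\env_{\gamma_1,\gamma_2}(f_1',f_2')\big|\le C/M.
\end{equation}
\end{proposition}

\begin{proof}
If $\gamma_1=0$ or $\gamma_2=1$, both sides of (\ref{eq:BC}) vanish. Otherwise let $D_j=D(F_{\gamma_j},-\HH)$. By (\ref{eq:ImF}), $D_1\subset D_2$, the positive poles of $F_{\gamma_j}$ lie in $D_j$, and its negative poles lie outside the closure of $D_j$. The curve $\Gamma_j$ is parametrized by $u\mapsto\Omega(\gamma_j,u)$, with $u$ decreasing. Lemma \ref{lem:green} gives (\ref{eq:BC}). The other claims follow from Proposition \ref{prop:cum} and the symmetry of $\cG$.
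\end{proof}

\subsection{Two lemmas on meromorphic functions}

We use two classical theorems on a non-constant meromorphic function $g$ in the unit disc (see \cite[Chapters 5 and 6]{Hay}).
\begin{itemize}
\item \emph{Ahlfors' second fundamental theorem.} Let $\mathsf A(\rho)$ be the spherical area of the image of $\{|z|<\rho\}$, counted with multiplicity and divided by the area of the sphere. Let $\mathsf L(\rho)$ be the spherical length of the image of $\{|z|=\rho\}$. If three distinct values have $n$ preimages in total, then $\mathsf A(\rho)\le n+h\mathsf L(\rho)$, where $h$ depends only on the three values.
\item \emph{Schottky's theorem.} If $g$ omits $0,1,\infty$ and $|g(0)|\le B$, then $|g|\le C(B)$ on $\{|z|\le1/2\}$.
\end{itemize}
The first theorem has the well-known consequence
\begin{equation}\label{eq:ahl}
\mathsf A(1/4)\le n+C,
\end{equation}
with $C$ depending only on the three values. Indeed, $\mathsf L^2\le C\mathsf A'$ by Cauchy--Schwarz. If $\mathsf A(1/4)>n$, then $(\mathsf A-n)^2\le C\mathsf A'$ on $(1/4,1)$, and integration gives $3/4\le C/(\mathsf A(1/4)-n)$.

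In the next two lemmas all constants are absolute.

\begin{lemma}\label{lem:local}
Let $g$ be non-constant and meromorphic in the unit disc, with $|g(0)|=1$. Put $l=\int_{\{|g|=1\}}|dg|$. Then
\[ \iint_{\{|z|<1/4,\ |g|<1\}}|g'|^2\le Cl . \]
\end{lemma}

\begin{proof}
We have $l=\int_0^{2\pi}n(\alpha)\,d\alpha>0$, where $n(\alpha)$ is the number of preimages of $e^{\ii\alpha}$. We may assume that $l$ is finite.

Suppose that $l\ge1/10$. Choose $\alpha$ with $\sum_{j=0}^2n(\alpha+2\pi j/3)\le3l/2\pi$. Apply (\ref{eq:ahl}) to $e^{-\ii\alpha}g$ and the cube roots of unity. This gives $\mathsf A(1/4)\le Cl$. The claim follows, because spherical and Euclidean areas are comparable in the unit disc.

Suppose that $l<1/10$, and rotate so that $g(0)=1$. The set $\{\alpha:n(\alpha)\ge1\}$ has measure at most $l$. So $g$ omits three points $c_1,c_2,c_3$ of the unit circle, with arguments in $(l,3l)$, $(-3l,-l)$ and $(\pi-l,\pi+l)$. The map
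\[ T(v)=\frac{(v-c_1)(c_2-c_3)}{(v-c_3)(c_2-c_1)} \]
sends them to $0,1,\infty$. It satisfies $|T(1)|\le C$, and $|T'(v)|\ge1/(Cl)$ for $|v|<1$. By Schottky's theorem and Cauchy's estimate, $|(T\circ g)'|\le C$ for $|z|<1/4$. Thus $|g'|\le Cl$ on the domain of integration, and the integral is at most $Cl^2$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $G$ be non-constant and meromorphic in $\HH$. Orient $\Gamma=\{z\in\HH:|G(z)|=1\}$ as the boundary of $\{|G|>1\}$, and put $L=\int_\Gamma|dG|$. Then for all $\psi\in C_c^\infty(\HH)$,
\[ \Big|\int_\Gamma\psi\,dG\Big|^2\le CL\iint_\HH|\nabla\psi|^2 . \]
\end{lemma}

\begin{proof}
Assume that $\Gamma\neq\emptyset$. Fix $\rho>0$ so small that $d(z,z')\le2\rho$ implies $|z-z'|<\frac18\Im z$. Let $\{z_k\}$ be a maximal $\rho$-separated subset of $\Gamma$ for the hyperbolic distance, and put $\chi(z)=\max(0,1-d(z,\Gamma)/\rho)$. The discs $|z-z_k|<\frac18\Im z_k$ cover $\{\chi>0\}$. The discs $|z-z_k|<\frac12\Im z_k$ have bounded overlap, since their hyperbolic diameter is fixed and the $z_k$ are separated. Applying Lemma \ref{lem:local} in each of the larger discs and summing, we get
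\[ \iint_{\{\chi>0,\ |G|<1\}}|G'|^2\le CL . \]
Next, $|\nabla\chi|\le1/(\rho\Im z)$. Hardy's inequality $\iint|\psi|^2(\Im z)^{-2}\le4\iint|\nabla\psi|^2$ therefore gives $\iint|\nabla(\chi\psi)|^2\le C\iint|\nabla\psi|^2$. Finally, $\chi=1$ on $\Gamma$, so by Stokes' theorem
\[ \int_\Gamma\psi\,dG=-\iint_{\{\chi>0,\ |G|<1\}}d(\chi\psi)\wedge dG . \]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{The variance bound}

\begin{theorem}\label{thm:var}
There is an absolute constant $C$ such that, for all $M\ge2$, all $x,w\in(0,\infty)^M$, all $0\le N\le M$ and all $\phi\in\R$,
\begin{equation}\label{eq:var}
\Var\sum_{i=1}^Ne^{\ii\phi\ell_i^N}\le CM|\phi| .
\end{equation}
For every $\gamma\in[0,1]$, the coefficients $\widehat H_M(\gamma,n)=\langle\dot H_M(\gamma,\cdot),e^{-2\pi\ii nu}\rangle$, $n\in\mathbb Z$, satisfy
\begin{equation}\label{eq:modes}
\E|\widehat H_M(\gamma,n)|^2\le C\,\frac{\min(1+|n|,M)}{(1+|n|)^2},
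\end{equation}
and $\int_0^1\Var H_M(\gamma,u)\,du\le C\log M$.
\end{theorem}

\begin{proof}
The left-hand side of (\ref{eq:var}) is continuous, even and $2\pi$-periodic in $\phi$. So we may assume that $0<\phi<\pi$, and also that $0<N<M$. Let
\[ \tau=e^{\ii\phi/2},\qquad G(z)=\frac{P_N(\tau z)}{P_N(\bar\tau z)}=\prod_p\frac{\tau z-p}{\bar\tau z-p}, \]
where $p$ runs over the $M$ roots of $P_N$.

\emph{Step 1: the variance is a Green energy.} In Lemma \ref{lem:moments} take $N_1=N_2=N$ and $\epsilon_1=-\epsilon_2=\ii\phi$. Then $k_{12}$ is exactly the kernel of $\cB$. For small $\phi$ we obtain
\[ \Var\sum_ie^{\ii\phi\ell_i^N}=\cB(G,1/G). \]
Given $\phi_0<\pi$, move both contours into the right half-plane so that they enclose the arcs $\{x_ie^{\ii\theta}:|\theta|\le\phi_0/2\}$. The remaining zeros and poles of $G$ stay in the left half-plane for $|\phi|<\phi_0$. Both sides are then real-analytic on $(-\phi_0,\phi_0)$, so the identity extends to all $0<\phi<\pi$.

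We have $|G|=1$ on $\hat\R$. Inside $\HH$, the poles of $G$ are the points $\tau x_i$ with $i\le N$, and its zeros are the points $-\bar\tau/w_j$ with $j>N$. Hence $D=D(G,\{|v|>1\})$ contains the points $\tau^{\pm1}x_i$, and its closure avoids the points $-\tau^{\pm1}/w_j$. Apply Lemma \ref{lem:green} with $D_1=D_2=D$. Since $1/G=\overline G$ on $\Gamma=\HH\cap\{|G|=1\}$, we get
\begin{equation}\label{eq:energy}
\Var\sum_ie^{\ii\phi\ell_i^N}=\frac1\pi\int_\Gamma\int_\Gamma\cG(z,z')\,dG(z)\,\overline{dG(z')}.
\end{equation}

\emph{Step 2: the length $L=\int_\Gamma|dG|$ is at most $M\phi$.} The degree of $G$ is $M$, and $\{|G|=1\}$ consists of $\hat\R$, $\Gamma$ and the mirror image of $\Gamma$. Therefore
\[ 2L+\int_\R|dG|=2\pi M . \]
For real $z$, the factor of $G$ indexed by $p$ has argument $2\arg(\tau z-p)$. As $z$ goes from $0$ to $+\infty$, this argument changes by $\phi-2\pi$ if $p>0$, and by $\phi$ if $p<0$. Hence $\int_0^\infty|dG|\ge2\pi N-M\phi$. Changing the signs of $z$ and of all $p$, we get $\int_{-\infty}^0|dG|\ge2\pi(M-N)-M\phi$. It follows that $L\le M\phi$.

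\emph{Step 3: conclusion.} Recall that $\cG$ is the Green function of $-\Delta$ on $\HH$. So for a real measure $\sigma$ such that $|\sigma|$ has finite energy,
\[ \iint\cG\,d\sigma\,d\sigma=\sup\Big\{\Big|\int\psi\,d\sigma\Big|^2:\ \psi\in C_c^\infty(\HH;\R),\ \iint|\nabla\psi|^2\le1\Big\}. \]
This applies to the real and imaginary parts of $dG$ on $\Gamma$, which have bounded densities with respect to spherical arc length on finitely many analytic arcs. The double integral in (\ref{eq:energy}) is the sum of their energies. By Lemma \ref{lem:trace} and Step 2, it is at most $CM\phi$. This proves (\ref{eq:var}).

For $n\neq0$, (\ref{eq:modes}) follows from (\ref{eq:parts}) and from (\ref{eq:var}) with $\phi=2\pi n/M$ reduced modulo $2\pi$. For $n=0$ it follows from Proposition \ref{prop:cum} with $f_1(u)=f_2(u)=u$. The last claim follows from Parseval's identity.
\end{proof}

\section{The Quenched Central Limit Theorem}\label{S5}

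Let $H^{-s}$ be the space of real distributions on $\R/\mathbb Z$ with norm $\|g\|^2=\sum_n(1+|n|)^{-2s}|\widehat g(n)|^2$. For a Borel probability measure $\varpi$ on $[0,1]$, we regard $\gamma\mapsto\dot H_M(\gamma,\cdot)$ as an element of $L^2(\varpi;H^{-s})$. A finitely supported $\varpi$ describes several levels jointly. For Lebesgue measure, the norm dominates the two-dimensional periodic $H^{-s}$ norm. We use the Wasserstein distance
\[ W_{s,\varpi}(X,Y)=\inf\big(\E\|X-Y\|^2_{L^2(\varpi;H^{-s})}\big)^{1/2}, \]
where the infimum is over all couplings. Convergence in this distance implies convergence in law.

\begin{theorem}\label{thm:main}
Let $s>0$. For every environment $\env$ and every $\varpi$, the field $\fh_\env$ is a random element of $L^2(\varpi;H^{-s})$, and the following hold.
\begin{enumerate}
\item Uniformly over all positive weights,
\[ \lim_{M\to\infty}\ \sup_{x,w\in(0,\infty)^M}\ \sup_\varpi\ W_{s,\varpi}\big(\dot H_M,\fh_{\env(x,w)}\big)=0 . \]
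\item If $\env(x,w)\to\env$ as $M\to\infty$, then $\sup_\varpi W_{s,\varpi}(\dot H_M,\fh_\env)\to0$. Moreover, all joint moments of the variables $\langle\dot H_M(\gamma,\cdot),\varphi\rangle$, with $\gamma\in[0,1]$ and $\varphi\in\mathcal E$, converge to those of $\fh_\env$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every $\varphi\in\mathcal E$ has a primitive in $\mathcal E$. Suppose that $\env(x,w)\to\env$. By (\ref{eq:parts}), (\ref{eq:cov}) and Lemma \ref{lem:cont}, the covariances of the variables $\langle\dot H_M(\gamma,\cdot),\varphi\rangle$ converge to $\cC^\env$. Their higher cumulants tend to zero by Proposition \ref{prop:cum}. This proves the claim about moments.

By Theorem \ref{thm:var} and Proposition \ref{prop:cov}, for all weights,
\[ \E|\widehat H_M(\gamma,n)|^2\le\frac C{1+|n|},\qquad\E|\widehat H_M(\gamma,n)-\widehat H_M(\gamma',n)|^2\le C_n\Big(|\gamma-\gamma'|+\frac1M\Big). \]
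Every environment is a limit of empirical ones. Hence the Fourier coefficients of every $\fh_\env$ satisfy the same bounds, without the term $1/M$. Being Gaussian, they have versions that are continuous in $\gamma$. The first bound then shows that $\fh_\env\in L^2(\varpi;H^{-s})$ almost surely.

For integers $J,K\ge1$, let $\Pi X$ be obtained from a field $X$ by keeping the modes $|n|\le K$ and replacing $\gamma$ by $\lfloor J\gamma\rfloor/J$. If $X$ is $\dot H_M$ or any $\fh_\env$, the two bounds give
\begin{equation}\label{eq:trunc}
\E\|X-\Pi X\|^2_{L^2(\varpi;H^{-s})}\le C_sK^{-2s}+C_K(J^{-1}+M^{-1}),
\end{equation}
uniformly in the weights, in $\env$ and in $\varpi$. Let $\mathbf v(X)$ be the vector of real and imaginary parts of the coefficients $\widehat X(j/J,n)$, for $0\le j\le J$ and $|n|\le K$. Then $\|\Pi X-\Pi Y\|\le|\mathbf v(X)-\mathbf v(Y)|$ for every $\varpi$.

Fix $J,K$, and take any sequence of weights with $M\to\infty$. The covariance matrices of $\mathbf v(\dot H_M)$ and $\mathbf v(\fh_{\env(x,w)})$ are bounded, and they differ by $O(1/M)$ by (\ref{eq:cov}). So every subsequence has a further subsequence along which they have a common limit. The higher cumulants of the first vector tend to zero, and the second vector is Gaussian. Along this subsequence both vectors converge, in law and with all moments, to the same Gaussian vector. Hence their quadratic Wasserstein distance tends to zero along the whole sequence.

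Together with (\ref{eq:trunc}), this shows that the upper limit in claim 1 is at most $2(C_sK^{-2s}+C_K/J)^{1/2}$. Let $J\to\infty$ and then $K\to\infty$. For claim 2, repeat the argument with $\fh_\env$ in place of $\fh_{\env(x,w)}$, using the convergence of moments proved above.
\end{proof}

\begin{remark}
One cannot take $s=0$. On a level that meets $\cL$, the covariance kernel of $\fh_\env$ tends to $+\infty$ along an interval of the diagonal. It is therefore not of trace class, and the field is not a random element of $L^2$.
\end{remark}

Theorems \ref{thm:LLN} and \ref{thm:main} concern deterministic weights, so they apply to each realization of a random environment.

\begin{corollary}\label{cor:random}
Let the weights be random, and assume that $\env(x,w)$ converges almost surely to an environment $\env$, possibly random. Then, almost surely, the height function has the limit shape of Theorem \ref{thm:LLN}, and the quenched law of $\dot H_M$ converges to the law of $\fh_\env$ in $L^2(\varpi;H^{-s})$, for all $s>0$ and all $\varpi$.
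\end{corollary}

\begin{example}\label{ex:erg}
Let $(x_i)_{i\ge1}$ and $(w_i)_{i\ge1}$ be stationary ergodic sequences in $(0,\infty)$, coupled in any way. Birkhoff's theorem gives $\env(x,w)\to(\operatorname{Leb}\otimes\operatorname{Law}(x_1),\operatorname{Leb}\otimes\operatorname{Law}(w_1))$ almost surely. So Corollary \ref{cor:random} covers i.i.d.\ weights with arbitrary tails at $0$ and $\infty$, sequences with long memory, and quasi-periodic sequences. It also covers non-stationary environments, such as $x_i=X(i/M)$ and $w_i=W(i/M)$ for continuous positive functions $X,W$ on $(0,1]$.
\end{example}

\begin{example}\label{ex:Z}
In the setting of \cite[Section 6]{Z}, the $x_i$ lie in a compact interval $I\subset(0,\infty)$, and $\beta_i=w_i/(1+w_i)$ lies in $(0,1)$. The averages $M^{-1}\sum_{i\le\gamma M}x_i^k$ and $M^{-1}\sum_{i\le\gamma M}\beta_i^k$ have convergent means, which define the functions $\mathbf F_1,\mathbf F_2$ used there. The CLT assumption makes their fourth central moments $O(M^{-2})$. By the Borel--Cantelli lemma, $\env(x,w)$ converges almost surely, so Theorem \ref{thm:main} applies. In (\ref{eq:BC}) we can use fixed contours around $I$ and pass to the limit. The substitution $z\mapsto1-z$ then gives the covariance formula of \cite{Z}.
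\end{example}

\section{Quenched moments and annealed fluctuations}\label{S6}

In this section the weights are random, the $x_i$ lie in a fixed compact interval $I\subset(0,\infty)$, and the $w_i$ are unrestricted. All contours are fixed curves around $I$ in $\mathcal U=\{\Re z>0\}\setminus I$.

Fix $0<\gamma_1\le\dots\le\gamma_r<1$, real polynomials $f_1,\dots,f_r$, and a deterministic environment $\env$ with $\mu$ carried by $[0,1]\times I$. Put $N_a=\lfloor\gamma_aM\rfloor$. Write $F_a$ for the function $F_{\gamma_a}$ of $\env$, and $F_a^M$ for the function $F_{N_a/M}$ of $\env(x,w)$. Let $c_{ab}=\cC^\env_{\gamma_a,\gamma_b}(f_a',f_b')$. Approximating $\env$ by empirical environments in (\ref{eq:BC}), we have $c_{ab}=\cB(f_a(F_a),f_b(F_b))$ for $a\le b$.

\begin{theorem}\label{thm:second}
Assume that $b_M\to\infty$, and that $b_M(F_a^M-F_a)_{a\le r}$ converges in law to $(\Xi_a)_{a\le r}$, for the topology of locally uniform convergence on $\mathcal U$.
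\begin{enumerate}
\item Let $X_M=\E\prod_a\dot S_{N_a}(f_a)$ be the quenched moment. If $r$ is odd, then $|X_M|\le C/M$. If $r$ is even and $b_M=o(M^2)$, then
\[ b_M\Big(X_M-\sum_{\mathcal P}\prod_{ab\in\mathcal P}c_{ab}\Big)\longrightarrow\sum_{\mathcal P}\sum_{ab\in\mathcal P}\Theta_{ab}\prod_{a'b'\in\mathcal P\setminus\{ab\}}c_{a'b'} \]
in law. Here $\mathcal P$ runs over the pairings of $\{1,\dots,r\}$, and for $a<b$,
\[ \Theta_{ab}=\cB\big(f_a'(F_a)\Xi_a,f_b(F_b)\big)+\cB\big(f_a(F_a),f_b'(F_b)\Xi_b\big). \]
\item Let $b_M/M\to\beta\in[0,\infty)$, and let $\Phi_a$ be a primitive of $f_a$. Under the annealed law, jointly in $a$,
\[ b_M\Big(\frac{S_{N_a}(f_a)}M-\oint\Phi_a(F_a)\frac{dz}{2\pi\ii z}\Big)\longrightarrow\beta Y_a+\oint f_a(F_a)\,\Xi_a\frac{dz}{2\pi\ii z}, \]
where $Y$ is a centered Gaussian vector with covariance $(c_{ab})$, independent of $\Xi$.
\end{enumerate}
\end{theorem}

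\begin{proof}
The moment $X_M$ is a sum of products of cumulants, over the set partitions of $\{1,\dots,r\}$ without singletons. By Proposition \ref{prop:cum}, a partition with $k$ blocks contributes $O(M^{2k-r})$. This settles the case of odd $r$. For even $r$ it gives
\begin{equation}\label{eq:wick}
X_M=\sum_{\mathcal P}\prod_{ab\in\mathcal P}\cB\big(f_a(F_a^M),f_b(F_b^M)\big)+O(M^{-2}),
\end{equation}
with a deterministic constant. The functions $F_a^M$ are uniformly bounded on the contours. Expand (\ref{eq:wick}) to first order in $F_a^M-F_a$. The remainder is $O(b_M^{-2})$ in probability, and claim 1 follows.

For $|t|=1$, formulas (\ref{eq:mean}) and (\ref{eq:G}) on the fixed contour give
\[ \E S_{N_a}(e^{tu})=M\oint\frac{e^{tF_a^M}-1}t\,\frac{dz}{2\pi\ii z}+O(M^{-1}). \]
By Cauchy's formula in $t$, we get $M^{-1}\E S_{N_a}(f_a)=\oint\Phi_a(F_a^M)\frac{dz}{2\pi\ii z}+O(M^{-2})$. A first-order expansion of this quenched mean produces the term containing $\Xi_a$. By (\ref{eq:wick}) and the bound on odd moments, both applied with repeated indices, the quenched law of $(\dot S_{N_a}(f_a))_a$ converges in probability to the deterministic law of $Y$. This vector is therefore asymptotically independent of the weights, which proves claim 2.
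\end{proof}

\begin{example}
Let the pairs $(x_i,w_i)\in I\times(0,\infty)$ be i.i.d. Then $F_a^M$ is an average of $M$ independent, locally uniformly bounded holomorphic functions, with mean $F_a+O(1/M)$. The classical CLT and Cauchy's estimates give the hypothesis of Theorem \ref{thm:second}, with $b_M=\sqrt M$ and $\Xi$ Gaussian. So the even quenched moments have Gaussian fluctuations on the scale $M^{-1/2}$. For instance, take $x_i\equiv1$, $r=2$, $\gamma_1=\gamma_2=\gamma$ and $f_1(u)=f_2(u)=u$. The variance of the limit is then $\gamma^2(1-\gamma)$ times the variance of $w_1/(1+w_1)^2$.
\end{example}

\end{document}
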